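\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\ZQ}{\mathbb Z_Q}
\allowdisplaybreaks

\begin{document}
\title{Lifting Approximate Differential Privacy\\ to Adaptive Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming mechanism that satisfies pure differential privacy on streams fixed in advance remains private when its inputs depend on its earlier outputs. For approximate differential privacy this implication fails, and it has been open whether the mechanism can always be repaired without changing what it does on fixed streams. We determine the value of $\delta$ at which a repair becomes possible. Let $T$ be the length of the stream and let $(\epsilon',\delta')$ be the desired adaptive guarantee, with $\epsilon'\le1$ constant. We show that every obliviously $(\epsilon,\delta)$-private mechanism with $\delta\le(\delta'/T)^{C\log T}$ and $\epsilon\le c/\log^3(T/\delta')$ is within total variation distance $\delta'$, on every fixed stream, of an adaptively $(\epsilon',\delta')$-private mechanism. Nothing is assumed about the structure of the mechanism or the sizes of its alphabets. Furthermore, the exponent $\log T$ is optimal up to a constant factor, even when $\epsilon=T^{-1/2}$ and the repaired mechanism only has to solve the same problem with probability $2/3$. In particular, for inverse-polynomial $\delta'$ the threshold is $\log(1/\delta)=\Theta(\log^2T)$.
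\end{abstract}

\section{Introduction}

Suppose a curator receives $T$ sensitive records, one at a time, and publishes an output after each of them. The outputs may be running counts, updated recommendations, or the iterates of a learning algorithm. In the simplest case, the records do not depend on what the curator publishes (the \emph{oblivious} setting). Often they do: users react to recommendations, and gradients are evaluated at the latest iterate (the \emph{adaptive} setting). Privacy is usually easier to prove in the first setting and is needed in the second. We are therefore interested in the following question: When can a privacy guarantee for fixed streams be turned into one for adaptive streams?

Differential privacy (DP)~\cite{dmns,dkmmn} was brought to streams by Dwork et al.~\cite{dnpr} and Chan et al.~\cite{css}, and its adaptive version was formalized by Jain et al.~\cite{jrss}. Denisov et al.~\cite{denisov} showed that every obliviously $(\epsilon,0)$-DP mechanism is adaptively $(\epsilon,0)$-DP, and that Gaussian matrix mechanisms also keep their guarantees. On the other hand, they showed that some obliviously $(\epsilon,\delta)$-DP mechanisms lose all privacy under adaptivity.

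To see how this can happen, consider a mechanism that first publishes a uniformly random $d$-bit password. Its next record consists of a guess and a secret, and it publishes the secret if the guess equals the password. This mechanism is obliviously $(0,2^{1-d})$-DP, while an adaptive adversary learns the secret with certainty. However, the failure is easy to remove. A mechanism that never publishes the secret is adaptively private, and on a fixed stream it is almost indistinguishable from the original.

Bun, Gaboardi and Wagaman~\cite[Sec.~1.3]{bgw} asked whether such a failure can be inherent in a \emph{problem}, so that every accurate and obliviously private solution is blatantly non-private in the adaptive setting. Ruling this out requires a general method of repair. The obvious candidate is to monitor the privacy loss of every record and to stop when one of the losses becomes large. This does not give a private mechanism, since stopping is visible and can be caused by a single record.

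\subsection{Overview and Contributions}

\subsubsection{Repairing an arbitrary mechanism}
Our main result, Theorem~\ref{thm:lift} in Section~\ref{sec:lift}, is a general method of repair. It turns any obliviously $(\epsilon,\delta)$-DP mechanism into an adaptively $(\epsilon',\delta')$-DP mechanism with almost the same output distribution on every fixed stream, provided that
\begin{equation}\label{eq:intro}
\delta\le\Big(\frac{\delta'}{T}\Big)^{C(\ln T)/\epsilon'},\qquad
\epsilon\le\frac{c\,\epsilon'^3}{\ln T\,\ln^2(T/\delta')},
\end{equation}
where $c,C>0$ are absolute constants. Hence, the question of~\cite{bgw} has a negative answer throughout the range~\eqref{eq:intro}. The new mechanism keeps track of the small sets of records whose deletion would make all nearby likelihood ratios behave well on the observed transcript. It follows a Bayesian mixture over these sets, and it stops privately before they run out.

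\subsubsection{Showing that the exponent is optimal}
In Section~\ref{sec:lower}, we construct a problem that has an error-free, obliviously $(\epsilon,\delta)$-DP solution with $\delta=(\delta'/T)^{(\ln T)/80}$, but no adaptively $(\epsilon',\delta')$-DP solution with error $1/3$. For $\delta'\le1/T$, the factor $1/\epsilon'$ in the exponent of~\eqref{eq:intro} is necessary as well. Together, the two results locate the threshold for $\ln(1/\delta)$ up to a constant factor (Corollary~\ref{cor:threshold}).

\subsubsection{Scope}
The repair loses a polylogarithmic factor in $\epsilon$. We do not determine whether this loss is necessary, so Theorem~\ref{thm:lift} does not cover constant $\epsilon$. Moreover, the construction is information-theoretic and is not claimed to be efficient. Section~\ref{sec:related} compares our results and techniques with earlier ones.

\subsection{Notation}
All alphabets are finite, and $[n]=\{1,\dots,n\}$. Records lie in $\mathcal X$ and outputs lie in $\mathcal Y$. We fix an arbitrary symbol $\bot\in\mathcal X$. Given a stream $x\in\mathcal X^T$ and a set $D\subseteq[T]$, we write $x^{(D)}$ for the stream obtained by putting $\bot$ at the positions in $D$, and $x_{1:t}$ for the first $t$ records of $x$. Finally, $\mathrm{Lap}(b)$ denotes the distribution with density $e^{-|z|/b}/(2b)$.

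\section{Definitions}

A \emph{mechanism} $M$ of horizon $T$ is a family of kernels $M(y_t\mid x_{1:t},y_{1:t-1})$ with $t\in[T]$. Every randomized online algorithm, with or without internal state, induces such a family, and on histories of probability zero the kernels may be chosen arbitrarily. We write $M(x)$ for the distribution of the \emph{transcript} $y_{1:T}$ on a fixed stream $x$.

\begin{definition}[Oblivious privacy]
A mechanism $M$ is obliviously $(\epsilon,\delta)$-DP if $M(x)(G)\le e^\epsilon M(x')(G)+\delta$ for all events $G$ and all streams $x,x'$ that differ in one position.
\end{definition}

An \emph{adversary} maps each history $y_{1:t-1}$ to a pair of records $(x_t,x_t')$, in such a way that along every transcript $x_t\ne x_t'$ for at most one $t$. Let $P$ be the distribution of the transcript when the mechanism receives the records $x_t$, and let $P'$ be its distribution when the mechanism receives the records $x_t'$.

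\begin{definition}[Adaptive privacy~\cite{jrss}]
A mechanism is adaptively $(\epsilon,\delta)$-DP if $P(G)\le e^\epsilon P'(G)+\delta$ for all adversaries and all events $G$.
\end{definition}

By averaging, the same inequality holds for randomized adversaries and for events that also depend on the adversary's coins.

\begin{definition}[Problem]
A problem assigns a set of valid transcripts to each stream. A mechanism $M$ solves it with error $\beta$ if, for every fixed stream $x$, a transcript drawn from $M(x)$ is valid with probability at least $1-\beta$.
\end{definition}

\begin{remark}
Accuracy is required on fixed streams only. By the main result of~\cite{bgw}, accuracy on adaptive streams cannot in general be combined with adaptive privacy, even for problems that have an oblivious solution with $\delta=0$.
\end{remark}

\section{From oblivious to adaptive privacy}\label{sec:lift}

\begin{theorem}\label{thm:lift}
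Let $T\ge2$, $0<\epsilon'\le1$ and $0<\delta'\le1/2$, and let
\begin{equation*}
K=\Big\lceil\frac{32}{\epsilon'}\ln\frac{4(T+1)}{\delta'}\Big\rceil .
\end{equation*}
Suppose $M$ is an obliviously $(\epsilon,\delta)$-DP mechanism of horizon $T$, where
\begin{equation}\label{eq:hyp}
\epsilon\le\frac{\epsilon'}{240K^2\ln(T+1)},\qquad \delta\le(T+1)^{-7K}.
\end{equation}
Then, there is an adaptively $(\epsilon',\delta')$-DP mechanism $M^*$ such that, for every fixed stream $x$, the total variation distance between $M^*(x)$ and $M(x)$ is at most $\delta'$.
\end{theorem}

Throughout this section, $M$ is as in the theorem. Note that $K\ge100$. Let $\cD$ and $\cE$ be the families of subsets of $[T]$ with at most $K$ and at most $2K+1$ elements, respectively. Thus, $|\cD|\le(T+1)^K$ and $|\cE|\le(T+1)^{2K+1}$. We set
\begin{equation*}
\lambda=\frac{\epsilon'}{24K\ln(T+1)},\qquad \eta=\frac{\delta'}{120\,T|\cD|^2}.
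\end{equation*}
These choices give $5K\epsilon\le\lambda/2$, $e^{2\lambda}\le1+3\lambda\le2$, and
\begin{equation}\label{eq:budget}
6\lambda\,(1+\ln|\cD|)\le\epsilon'/2 .
\end{equation}

\subsection{Likelihood Ratios along a Transcript}

When the outputs $y_1,y_2,\dots$ are clear from the context, we write the likelihood of a stream $u$ as
\begin{equation*}
p_t(u)=\prod_{s=1}^tM(y_s\mid u_{1:s},y_{1:s-1}),\qquad p_0(u)=1 .
\end{equation*}
We say that $u$ and $v$ are \emph{close} at time $t$ if $p_t(u)$ and $p_t(v)$ are positive and within a factor $e^\lambda$ of each other. Otherwise, they are \emph{separated} at time $t$. The following lemma is a time-uniform version of the usual passage from approximate privacy to a tail bound on the privacy loss (see, e.g.,~\cite{ks}).

\begin{lemma}\label{lem:tail}
Suppose the fixed streams $u$ and $v$ differ in at most $5K$ positions. Under $M(u)$, the probability that they are separated at some time is at most $\gamma=80K\delta/\lambda$.
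\end{lemma}
\begin{IEEEproof}
Applying the privacy inequality at most $5K$ times, we get
\begin{equation}\label{eq:group}
M(u)(G)\le e^{\lambda/2}M(v)(G)+10K\delta
\end{equation}
for every event $G$. Let $G$ be the event that $p_t(u)>e^\lambda p_t(v)$ for some $t$. Splitting $G$ according to the shortest prefix on which this happens gives $M(v)(G)\le e^{-\lambda}M(u)(G)$. Since $1-e^{-\lambda/2}\ge\lambda/4$, inequality~\eqref{eq:group} yields $M(u)(G)\le\gamma/2$. Let $G'$ be the same event with $u$ and $v$ exchanged. By symmetry, $M(u)(G')\le M(v)(G')\le\gamma/2$. Finally, $p_t(u)>0$ almost surely under $M(u)$, so separation implies $G\cup G'$.
\end{IEEEproof}

\subsection{Surviving Deletions}

On an adaptive stream, a single output can separate two streams with probability one. The mechanism must notice this before drawing that output, so the next definition looks one step ahead.

\begin{definition}[Safe pair]
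Given $y_{1:t-1}$, the ordered pair $(u,v)$ is safe at step $t$ if $u$ and $v$ are close at time $t-1$ and, with probability at least $1-\eta$ over $y_t\sim M(\cdot\mid u_{1:t},y_{1:t-1})$, they are also close at time $t$.
\end{definition}

\begin{definition}[Surviving set]\label{def:survive}
Given $y_{1:t-1}$, a set $D\in\cD$ survives for $x$ at step $t$ if $(x^{(E)},x^{(E')})$ is safe at every step $s\le t$, for all $E,E'\in\cE$ that contain $D$. We denote the family of these sets by $\cA_t(x)$, and the smallest size of a member by $d_t(x)$. If $\cA_t(x)$ is empty, then $d_t(x)=K+1$.
\end{definition}

Both $\cA_t(x)$ and $d_t(x)$ depend only on $x_{1:t}$ and $y_{1:t-1}$, and $\cA_{t+1}(x)\subseteq\cA_t(x)$. On a fixed stream, there is usually no need to delete anything. The proof of this fact is given in Appendix~\ref{app:fixed}.

\begin{lemma}\label{lem:fixed}
For every fixed stream $x$, we have $\emptyset\in\cA_T(x)$ with probability at least $1-\delta'/2$ under $M(x)$.
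\end{lemma}

The next lemma, in contrast, holds after every history. Suppose $x_{1:t}$ and $x'_{1:t}$ differ in at most one position, and let
\begin{equation*}
\cU_t=\{x^{(D)}:D\in\cA_t(x)\}\cup\{x'^{(D)}:D\in\cA_t(x')\},
\end{equation*}
where streams are identified with their first $t$ records. We call the output $y_t$ \emph{balanced} if the numbers $p_t(u)$ with $u\in\cU_t$ are positive and within a factor $e^{2\lambda}$ of one another.

\begin{lemma}\label{lem:props}
For all such $x,x'$ and every $y_{1:t-1}$, the following properties hold:
\begin{enumerate}
\item (Sensitivity). $|d_t(x)-d_t(x')|\le1$.
\item (Balance). If $u_0\in\cU_t$ and $y_t\sim M(\cdot\mid (u_0)_{1:t},y_{1:t-1})$, then $y_t$ is balanced with probability at least $1-\delta'/(2T)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Choose $i$ such that $x_{1:t}$ and $x'_{1:t}$ agree outside position $i$. Then, $x^{(E)}$ and $x'^{(E)}$ agree up to time $t$ whenever $i\in E$.

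1) If $D\in\cA_t(x)$ and $|D|<K$, then $D\cup\{i\}\in\cA_t(x')$. This gives $d_t(x')\le d_t(x)+1$ when $d_t(x)<K$, and the same bound is trivial when $d_t(x)\ge K$. The reverse bound is symmetric.

2) Write $M_u$ for the distribution $M(\cdot\mid u_{1:t},y_{1:t-1})$. Suppose $(u,w)$ is safe at step $t$. If $u$ and $w$ are still close after the output $y_t$, then $M_u(y_t)\le e^{2\lambda}M_w(y_t)$. Hence,
\begin{equation}\label{eq:transfer}
M_u(G)\le\eta+2M_w(G)\qquad\text{for all }G\subseteq\mathcal Y .
\end{equation}
Any $u,v\in\cU_t$ have a \emph{link}, that is, a stream $w$ such that $(u,w)$, $(w,u)$, $(v,w)$ and $(w,v)$ are all safe at step $t$. Indeed, if $u$ and $v$ come from the sets $D$ and $D'$, then $E=D\cup D'\cup\{i\}$ belongs to $\cE$, and we may take $w=x^{(E)}=x'^{(E)}$.

Let $G_{uv}$ be the set of outputs $y_t$ for which $p_t(u)$ and $p_t(v)$ fail to be positive and within a factor $e^{2\lambda}$. Each such output either separates $u$ from $w$, or keeps them close and separates $w$ from $v$. Under $M_u$, the first case has probability at most $\eta$ and the second has probability at most $2\eta$. Thus, $M_u(G_{uv})\le3\eta$. Using~\eqref{eq:transfer} twice, through a link between $u_0$ and $u$, we obtain
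\begin{equation*}
M_{u_0}(G_{uv})\le\eta+2(\eta+2\cdot3\eta)=15\eta .
\end{equation*}
There are at most $4|\cD|^2$ pairs $(u,v)$, and $60|\cD|^2\eta=\delta'/(2T)$.
\end{IEEEproof}

\subsection{Mixing over the Survivors}

We now define the kernel $q$ from which $M^*$ draws its outputs. If $\emptyset\in\cA_t(x)$, or if $\cA_t(x)$ has no members, let $q(\cdot\mid x_{1:t},y_{1:t-1})=M(\cdot\mid x_{1:t},y_{1:t-1})$. Otherwise, let
\begin{equation}\label{eq:mix}
q(y_t\mid x_{1:t},y_{1:t-1})=\frac{\sum_{D\in\cA_t(x)}p_t(x^{(D)})}{\sum_{D\in\cA_t(x)}p_{t-1}(x^{(D)})}.
\end{equation}
The denominator is positive because each pair $(x^{(D)},x^{(D)})$ is safe. Whenever $\cA_t(x)$ has a member, $q$ is a mixture of the kernels of $M$ at the streams $x^{(D)}$ with $D\in\cA_t(x)$. We write $q_t(x)=\prod_{s\le t}q(y_s\mid x_{1:s},y_{1:s-1})$, and for a nonempty $\cA\subseteq\cD$ we write
\begin{equation*}
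\bar p_t(x,\cA)=\frac1{|\cA|}\sum_{D\in\cA}p_t(x^{(D)}).
\end{equation*}

An adversary may remove survivors at every step, and each removal renormalizes the mixture. The total effect is nevertheless only logarithmic in the number of sets.

\begin{lemma}\label{lem:mix}
Suppose $\cA_t(x)$ is nonempty and, for each $s\le t$, the numbers $p_s(x^{(D)})$ with $D\in\cA_s(x)$ are positive and within a factor $e^{2\lambda}$ of one another. Then,
\begin{equation*}
\Big|\ln\frac{q_t(x)}{\bar p_t(x,\cA_t(x))}\Big|\le2\lambda+3\lambda\ln|\cD| .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
We drop $x$ from $\bar p_s$ and $\cA_s$. If $\emptyset\in\cA_t$, then $q_t(x)=p_t(x)$ is one of the numbers being averaged, and the claim is immediate. Otherwise, let $r$ be the first step with $\emptyset\notin\cA_r$. By~\eqref{eq:mix},
\begin{equation*}
\frac{q_t(x)}{\bar p_t(\cA_t)}=\frac{p_{r-1}(x)}{\bar p_{r-1}(\cA_r)}\;\prod_{s=r}^{t-1}\frac{\bar p_s(\cA_s)}{\bar p_s(\cA_{s+1})}.
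\end{equation*}
The first factor equals one if $r=1$. If $r>1$, it lies in $[e^{-2\lambda},e^{2\lambda}]$ since $\cA_r\cup\{\emptyset\}\subseteq\cA_{r-1}$.

Let $f_s=1-|\cA_{s+1}|/|\cA_s|$. The $s$-th factor of the product equals $1-f_s+f_s\rho_s$ for some $\rho_s\in[e^{-2\lambda},e^{2\lambda}]$. When $f_s>0$, the number $\rho_s$ is the ratio of the average over the removed sets to the average over the remaining ones. By concavity of the logarithm,
\begin{equation*}
-2\lambda f_s\le\ln(1-f_s+f_s\rho_s)\le f_s(\rho_s-1)\le3\lambda f_s .
\end{equation*}
Finally, $\sum_sf_s\le\sum_s\ln(|\cA_s|/|\cA_{s+1}|)\le\ln|\cD|$.
\end{IEEEproof}

\subsection{The Repaired Mechanism}

It remains to stop before the survivors run out. Let $\nu_0\sim\mathrm{Lap}(4/\epsilon')$ and $\nu_1,\dots,\nu_T\sim\mathrm{Lap}(8/\epsilon')$ be independent. At step $t$, the mechanism $M^*$ \emph{stops} if
\begin{equation}\label{eq:stop}
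d_t(x)+\nu_t\ge K/2+\nu_0 ,
\end{equation}
in which case it outputs a special symbol at this and all later steps. Otherwise, it outputs $y_t\sim q(\cdot\mid x_{1:t},y_{1:t-1})$. The special symbol can afterwards be replaced by a fixed element of $\mathcal Y$, which affects neither conclusion of Theorem~\ref{thm:lift}.

Rule~\eqref{eq:stop} is the AboveThreshold algorithm, and we use its standard guarantee~\cite[Thm.~3.23]{dr} in the following form. Suppose the rule is applied to two fixed sequences $(d_t)$ and $(d_t')$ with $|d_t-d_t'|\le1$ for all $t$. Then, the two probabilities of stopping at any given step, or of never stopping, are within a factor $e^{\epsilon'/2}$ of each other.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lift}]
We say that the noise is \emph{small} if $|\nu_t|<K/4$ for all $0\le t\le T$. This fails with probability at most $(T+1)e^{-\epsilon'K/32}\le\delta'/4$. When the noise is small, \eqref{eq:stop} is false if $d_t(x)=0$ and true if $d_t(x)\ge K$.

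First, fix a stream $x$ and draw a transcript from $M(x)$, independently of the noise. We may let $M^*$ copy this transcript for as long as $\emptyset$ survives and $M^*$ has not stopped. By Lemma~\ref{lem:fixed}, the entire transcript is copied with probability at least $1-\delta'/2-\delta'/4$. This proves the bound on the total variation distance.

Now, fix an adversary. A transcript of $M^*$ is described by the outputs $y_{1:t}$ released before stopping, where $0\le t\le T$. These outputs determine the adversary's streams $x$ and $x'$ up to position $\min\{t+1,T\}$, and hence the corresponding values $d_s(x)$ and $d_s(x')$. The probabilities of the transcript therefore factor as
\begin{equation*}
P(y_{1:t})=\psi\,q_t(x),\qquad P'(y_{1:t})=\psi'\,q_t(x'),
\end{equation*}
where $\psi$ and $\psi'$ are the probabilities that rule~\eqref{eq:stop}, applied to these two fixed sequences, releases exactly $t$ outputs. By the first part of Lemma~\ref{lem:props}, $\psi\le e^{\epsilon'/2}\psi'$.

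Call the transcript \emph{good} if, for every $s\le t$, we have $d_s(x)<K$ and $y_s$ is balanced. Under $P$, an output is released at a step with $d_s(x)\ge K$ only if the noise is not small. At a step with $d_s(x)<K$, the output is drawn from a mixture of the kernels of $M$ at streams in $\cU_s$. By the second part of Lemma~\ref{lem:props}, the transcript is thus good with $P$-probability at least $1-\delta'/4-T\cdot\delta'/(2T)\ge1-\delta'$.

Consider a good transcript with $t\ge1$. Since $d_t(x')\le d_t(x)+1\le K$, Lemma~\ref{lem:mix} applies to both $x$ and $x'$. Since $y_t$ is balanced, the averages $\bar p_t(x,\cA_t(x))$ and $\bar p_t(x',\cA_t(x'))$ are within a factor $e^{2\lambda}$. Using~\eqref{eq:budget}, we get
\begin{equation*}
\ln\frac{q_t(x)}{q_t(x')}\le2\big(2\lambda+3\lambda\ln|\cD|\big)+2\lambda\le\frac{\epsilon'}2 .
\end{equation*}
For $t=0$ this ratio equals one. Consequently, $P\le e^{\epsilon'}P'$ on every good transcript, and $P(G)\le e^{\epsilon'}P'(G)+\delta'$ for every event $G$.
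\end{IEEEproof}

\begin{corollary}\label{cor:noblatant}
Suppose a problem is solved with error $\beta$ by a mechanism satisfying the assumptions of Theorem~\ref{thm:lift}. Then, it is solved with error $\beta+\delta'$ by an adaptively $(\epsilon',\delta')$-DP mechanism. In particular, suppose an adaptive adversary proposes $N$ candidates for one record and a uniformly random candidate is used. Then, the adversary identifies this candidate with probability at most $e^{\epsilon'}/N+\delta'$.
\end{corollary}
\begin{IEEEproof}
The first claim is immediate. For the second, let $P_s$ denote the experiment in which candidate $s$ is used, and let $\hat s$ be the adversary's guess. Average the inequality $P_s(\hat s=s)\le e^{\epsilon'}P_1(\hat s=s)+\delta'$ over $s\in[N]$.
\end{IEEEproof}

\section{Optimality of the exponent}\label{sec:lower}

The condition on $\delta$ in Theorem~\ref{thm:lift} comes from a union bound over about $T^{O(K)}$ deletion sets, which may look wasteful. In this section, we show that no method of repair can avoid this cost.

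\begin{theorem}\label{thm:lower}
There is an absolute constant $T_0$ with the following property. Let $T\ge T_0$, $\epsilon\ge T^{-1/2}$, $0<\epsilon'\le1$, and $\exp(-\epsilon'T^{1/8})\le\delta'\le1/\ln T$. Let
\begin{equation*}
\delta=\begin{cases}(\delta'/T)^{(\ln T)/(32\epsilon')}&\text{if }\delta'\le1/T,\\[0.3em]
(\delta'/T)^{(\ln T)/80}&\text{if }\delta'>1/T.\end{cases}
\end{equation*}
Then, there is a problem of horizon $T$ that is solved with error zero by an obliviously $(\epsilon,\delta)$-DP mechanism, but is not solved with error $1/3$ by any adaptively $(\epsilon',\delta')$-DP mechanism.
\end{theorem}

Informally, the mechanism in our problem announces a panel of $k$ records and must then reveal values that only the panel holds. A fixed stream can undermine only a $T^{-\Omega(k)}$ fraction of the panels without being noticed. An adaptive adversary, however, knows which panel was announced.

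\subsection{The Panel Problem}

Let $k$ and $m$ be integers with $2\le k\le T^{1/8}$ and $1\le m\le T^{1/4}$. Set
\begin{gather*}
n=\lfloor T/(3k)\rfloor,\qquad h=\lceil(k\ln T)/\epsilon\rceil,\\
w=4h+4,\qquad Q=2km^2T^k,
\end{gather*}
and let $\Sigma$ be a set with $\lceil1/\delta'\rceil$ elements. Since $w\le4T^{5/8}\ln T+8$, for large enough $T_0$ we have
\begin{equation}\label{eq:sizes}
1+kn+mw\le T,\qquad w/(kn)\le T^{-1/3}.
\end{equation}

A \emph{panel} is a vector $R\in[n]^k$. A \emph{database} consists of values $F(R,q)\in\Sigma$ and levels $\ell(R,q)\in\{0,\dots,k\}$ for all panels $R$ and all $q\in\ZQ$, where for each $R$ at most $km$ indices $q$ have a positive level. A database generates $kn$ records, indexed by $(j,r)\in[k]\times[n]$. Record $(j,r)$ is the restriction of $F$ to the set
\begin{equation*}
\{(R,q):R_j=r,\ \ell(R,q)<j\}.
\end{equation*}
We call record $(j,R_j)$ the $j$-th \emph{member} of $R$. Thus, the value $F(R,q)$ is held by all members of $R$ except the first $\ell(R,q)$. A tuple of $kn$ records is \emph{regular} if it is generated by a database. A regular tuple determines $\ell$, and it determines $F$ wherever $\ell<k$.

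The input alphabet consists of $\bot$, the elements of $\ZQ$, and the partial functions from $[n]^k\times\ZQ$ to $\Sigma$. The stream has three parts:
\begin{enumerate}
\item At the first step, the input is ignored, and the mechanism announces a pair $(R,a)\in[n]^k\times\ZQ$.
\item The next $kn$ records form the \emph{table}.
\item Then, $m$ \emph{blocks} of $w$ records follow. At the end of block $t$, the mechanism outputs an answer $z_t\in\Sigma\cup\{?\}$.
\end{enumerate}
Any remaining inputs and all other outputs are ignored. Formally, each output lies in $[n]^k\times\ZQ\times(\Sigma\cup\{?\})$, and we read only the relevant coordinates.

Suppose the table is regular and each block $t$ consists of $w$ copies of some $c_t\in\ZQ$. Then, the transcript is valid if
\begin{equation*}
z_t=F(R,a+c_t)\quad\text{whenever}\quad\ell(R,a+c_t)<k .
\end{equation*}
On all other streams, every transcript is valid. The proof of the next result is deferred to Appendix~\ref{app:obl}.

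\begin{prop}\label{prop:obl}
The panel problem is solved with error zero by an obliviously $(\epsilon,T^{-k/4})$-DP mechanism.
\end{prop}

\subsection{Adaptive Experiments}

Suppose some adaptively $(\epsilon',\delta')$-DP mechanism solves the panel problem with error $1/3$. Given a \emph{schedule} $\sigma\in\{0,\dots,k\}^m$, consider the following experiment.

We draw $F$ uniformly. Independently for each panel, we draw a uniformly random level function that takes each of the values $1,\dots,k$ exactly $m$ times. The first input is $\bot$. After the mechanism announces $(R,a)$, we draw distinct $q_1,\dots,q_m\in\ZQ$ uniformly, subject to $\ell(R,q_t)=\sigma_t$ for all $t$. Then, we feed the table, followed by the blocks with $c_t=q_t-a$. Let $\tau$ be the first $t$ with $z_t\ne F(R,q_t)$, or $\infty$ if there is none. We write $\mathbb P_\sigma$ for probabilities in this experiment.

\begin{lemma}\label{lem:exp}
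The experiments satisfy the following properties:
\begin{enumerate}
\item (Accuracy). If $\sigma$ is identically zero, then $\mathbb P_\sigma[\tau<\infty]\le3/8$.
\item (Causality). If $\sigma_{1:t}=\sigma'_{1:t}$, then $\mathbb P_\sigma[\tau=t]=\mathbb P_{\sigma'}[\tau=t]$.
\item (Privacy). Let $j\in[k]$, and suppose $\{\sigma_t,\sigma_t'\}=\{j-1,j\}$ whenever $\sigma_t\ne\sigma'_t$. Then, for every set $I$,
\begin{equation*}
\mathbb P_\sigma[\tau\in I]\le e^{\epsilon'}\mathbb P_{\sigma'}[\tau\in I]+\delta' .
\end{equation*}
\item (Ignorance). If $\sigma_t=k$, then $\mathbb P_\sigma[\tau>t]\le\delta'$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Suppose instead that $c_1,\dots,c_m$ are independent and uniform. Then, the whole stream can be drawn in advance, so the transcript is invalid with probability at most $1/3$. Given the database and the announcement, the indices $a+c_t$ are distinct and have level zero except with probability $(k+1)m^2/Q\le1/24$. Conditioned on this event, they are distributed as in the experiment, and validity is equivalent to $\tau=\infty$. Thus, $\mathbb P_\sigma[\tau<\infty]\le1/3+1/24$.

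2) Given the database and the announcement, $(q_1,\dots,q_t)$ is uniform over the tuples of distinct indices with levels $\sigma_{1:t}$. The event $\{\tau=t\}$ is decided by the end of block $t$.

3) Fix the announcement $(R,a)$. Let $\tilde\ell$ be the level function in which, for the panel $R$ only, the levels $j-1$ and $j$ are merged. Under either schedule, $(\tilde\ell(R,\cdot),q_1,\dots,q_m)$ ranges over the same set of configurations. The permutations of $\ZQ$ act transitively on this set and preserve both distributions, so both are uniform. Hence, $(F,\tilde\ell,q_1,\dots,q_m)$ has the same distribution under $\sigma$ and $\sigma'$.

After seeing the announcement, a randomized adversary draws these common variables. It then completes $\tilde\ell$ to a level function twice, using the conditional distributions under $\sigma$ and under $\sigma'$. A value of level $j-1$ or $j$ is held by no member of $R$ before the $j$-th and by every member after it. Therefore, the two tables differ only in record $(j,R_j)$, and the blocks are identical. Since $\tau$ is a function of the transcript and the common variables, the claim follows from adaptive privacy.

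4) The value $F(R,q_t)$ appears in no record, so it equals $z_t$ with probability at most $1/|\Sigma|\le\delta'$.
\end{IEEEproof}

\subsection{Two Attacks}

For small $\delta'$, a single block and a chain of $k$ privacy inequalities suffice. For larger $\delta'$, we raise the level at nested random times, following the idea behind the lower bound of Cohen et al.~\cite{clnss} for online threshold queries.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
In each case, we choose $k$ and $m$ with $T^{-k/4}\le\delta$, so that Proposition~\ref{prop:obl} supplies the oblivious solution. We then derive a contradiction from Lemma~\ref{lem:exp}.

\textbf{Case 1: $\delta'\le1/T$.} Let $m=1$ and $k=\lfloor\ln(1/\delta')/(2\epsilon')\rfloor$. For large $T_0$, we have $2\le k\le T^{1/8}$ and
\begin{equation*}
k\ge\frac{\ln(1/\delta')}{4\epsilon'}\ge\frac{\ln(T/\delta')}{8\epsilon'},
\end{equation*}
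which gives $T^{-k/4}\le\delta$. Let $v_j$ be the probability that $\tau=\infty$ under the schedule $\sigma_1=j$. By Lemma~\ref{lem:exp}, we have $v_0\ge5/8$, $v_k\le\delta'$, and $v_{j-1}\le e^{\epsilon'}v_j+\delta'$. Hence,
\begin{equation*}
\frac58\le(k+1)e^{k\epsilon'}\delta'\le(k+1)\sqrt{\delta'}\le\frac{T^{1/8}+1}{\sqrt T},
\end{equation*}
which is false for large $T$.

\textbf{Case 2: $\delta'>1/T$.} Let $k=\lceil(\ln T)/10\rceil$ and $m=12^{k-1}\le T^{1/4}$. Since $\ln(T/\delta')<2\ln T$, we have $T^{-k/4}\le\exp(-(\ln T)^2/40)\le\delta$.

Let $I_0=[m]$. For $j=1,\dots,k-1$, split $I_{j-1}$ into $12$ consecutive intervals of equal length, and let $I_j$ be a uniformly random one of them. Write $t_j=\min I_j$, so that $I_{k-1}=\{t_{k-1}\}$. For $0\le j\le k-1$, define
\begin{equation*}
\sigma^j_t=\big|\{i\in[j]:t_i\le t\}\big|,\qquad u_j=\mathbb E\,\mathbb P_{\sigma^j}[\tau\in I_j],
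\end{equation*}
where the expectation is over the intervals.

By accuracy, $u_0\le3/8$. The schedules $\sigma^{j-1}$ and $\sigma^j$ differ only where they equal $j-1$ and $j$, respectively, and $\sigma^{j-1}$ does not depend on the choice of $I_j$ within $I_{j-1}$. By privacy,
\begin{equation*}
u_j\le e^{\epsilon'}\,\mathbb E\,\mathbb P_{\sigma^{j-1}}[\tau\in I_j]+\delta'=\frac{e^{\epsilon'}}{12}u_{j-1}+\delta'\le\frac{u_{j-1}}4+\delta' .
\end{equation*}
Summing over $j$, we obtain
\begin{equation}\label{eq:sum}
\sum_{j=0}^{k-1}u_j\le\frac43\big(u_0+(k-1)\delta'\big)\le\frac12+\frac43(k-1)\delta' .
\end{equation}

Now, consider the schedule $\sigma^{k-1}$. For $j\le k-2$, it agrees with $\sigma^j$ before time $t_{j+1}$, and $[t_j,t_{j+1})\subseteq I_j$. By causality, the event $\{t_j\le\tau<t_{j+1}\}$ has average probability at most $u_j$. The event $\{\tau=t_{k-1}\}$ has average probability $u_{k-1}$. Finally, compare $\sigma^{k-1}$ with the schedule in which entry $t_{k-1}$ is raised from $k-1$ to $k$. Privacy and ignorance show that $\{\tau>t_{k-1}\}$ has probability at most $(e+1)\delta'$. These events cover all possibilities, so~\eqref{eq:sum} gives
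\begin{equation*}
1\le\frac12+\Big(\frac43(k-1)+e+1\Big)\delta'\le\frac12+3k\delta' .
\end{equation*}
Thus, $\delta'\ge1/(6k)>1/\ln T$ for large $T$, which contradicts the assumption on $\delta'$.
\end{IEEEproof}

We can now state the threshold. Let $\delta^*(T,\epsilon,\epsilon',\delta')$ be the supremum of the values $\delta$ with the following property: Every problem of horizon $T$ that has an error-free, obliviously $(\epsilon,\delta)$-DP solution also has an adaptively $(\epsilon',\delta')$-DP solution with error $1/3$.

\begin{corollary}\label{cor:threshold}
Fix $0<\epsilon'\le1$. As $T\to\infty$,
\begin{equation*}
\ln\frac1{\delta^*(T,\epsilon,\epsilon',\delta')}=\Theta\Big(\ln T\cdot\ln\frac T{\delta'}\Big),
\end{equation*}
uniformly over $\exp(-T^{1/9})\le\delta'\le1/\ln T$ and all $\epsilon\ge T^{-1/2}$ that satisfy the first inequality in~\eqref{eq:hyp}.
\end{corollary}
\begin{IEEEproof}
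Combine Corollary~\ref{cor:noblatant} and Theorem~\ref{thm:lower}. The range of $\epsilon$ is nonempty for large $T$ because $K=O(T^{1/9})$.
\end{IEEEproof}

\section{Relationship to other results and techniques}\label{sec:related}

Table~\ref{tab:summary} places our results next to what was previously known about passing from oblivious to adaptive privacy.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.4}
\caption{From Oblivious to Adaptive Privacy ($\epsilon'$ Constant)}
\label{tab:summary}
\centering
\begin{tabular}{|p{2.9cm}||p{3.4cm}|c|}
\hline
Oblivious guarantee & Adaptive conclusion & Ref.\\
\hline\hline
$\delta=0$ & The same mechanism is private & \cite{denisov}\\ \hline
Gaussian matrix mechanism & The same mechanism is private & \cite{denisov}\\ \hline
General, $\delta>0$ & The same mechanism may fail & \cite{denisov}\\ \hline
General, $\delta\le(\delta'/T)^{C\ln T}$, $\epsilon$ as in~\eqref{eq:hyp} & A nearby mechanism is private & Thm.~\ref{thm:lift}\\ \hline
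General, $\delta=(\delta'/T)^{c\ln T}$, $\epsilon\ge T^{-1/2}$ & Every accurate mechanism may fail & Thm.~\ref{thm:lower}\\ \hline
\end{tabular}
\end{table}

\subsection{Stability and Black-box Privatization}
Privately testing the distance to an unstable input goes back to the propose-test-release method of Dwork and Lei~\cite{dl}, which we also use in Appendix~\ref{app:obl}. Kohli and Laskowski~\cite{kl} and Linder et al.~\cite{lrss} privatize a black-box function by searching for large subsets of the data on which the function is stable, and they compare two such subsets through their intersection. Definition~\ref{def:survive} and the links in Lemma~\ref{lem:props} follow this idea. Those works evaluate a function once, on a fixed dataset. Here, stability is imposed on the likelihood of a growing transcript, and the adversary keeps changing which subsets are stable. This is why we need the one-step lookahead and Lemma~\ref{lem:mix}.

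\subsection{Privacy Filters and Expert Mixtures}
The privacy filters of Rogers et al.~\cite{rruv} stop an adaptive composition according to the privacy parameters of its steps. These parameters are public, so stopping reveals nothing further. Our mechanism has no per-step guarantees to rely on, and the quantity that it monitors depends on the data. Finally, the kernel~\eqref{eq:mix} is the classical Bayesian mixture for logarithmic loss~\cite[Ch.~9]{cl}, applied to a shrinking pool of experts. Its usual regret guarantee is one-sided and of order $\ln|\cD|$. Privacy requires the two-sided bound of Lemma~\ref{lem:mix}, which is smaller by a factor of order $\lambda$.

\section{Conclusions}
We have shown that an oblivious guarantee of approximate differential privacy can be converted into an adaptive one, for an arbitrary mechanism and at almost no cost in accuracy on fixed streams. The price in the additive parameter is a factor of order $\log T$ in the exponent of $\delta'/T$, and no conversion can pay less. Our conversion also pays a polylogarithmic factor in $\epsilon$. Determining the optimal loss in $\epsilon$, and finding classes of mechanisms for which the conversion is efficient, are not addressed here.

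\appendices
\section{Proof of Lemma~\ref{lem:fixed}}\label{app:fixed}
Fix $E,E'\in\cE$, and let $u=x^{(E)}$ and $v=x^{(E')}$. Any two of the streams $x,u,v$ differ in at most $4K+2\le5K$ positions, so Lemma~\ref{lem:tail} applies to each pair. Let $G$ be the event that $(u,v)$ is not safe at some step.

Whether $t$ is the first such step is determined by $y_{1:t-1}$. If it is, then either $u$ and $v$ are already separated or, under $M(u)$, they are separated at time $t$ with conditional probability greater than $\eta$. Hence, $\eta\,M(u)(G)\le\gamma$. Next, under $M(x)$, we have $p_T(x)\le e^\lambda p_T(u)$ except with probability $\gamma$. Therefore,
\begin{equation*}
M(x)(G)\le\gamma+e^\lambda\gamma/\eta\le3\gamma/\eta .
\end{equation*}
By a union bound over $E$ and $E'$, the probability that $\emptyset\notin\cA_T(x)$ is at most
\begin{align*}
\frac{3|\cE|^2\gamma}{\eta}&=\frac{691200\,K^2\,T\ln(T+1)\,|\cD|^2|\cE|^2\,\delta}{\epsilon'\delta'}\\
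&\le\frac{\delta'}2\cdot\frac{1382400\,K^2\,(T+1)^4}{\epsilon'\,\delta'^2\,(T+1)^K},
\end{align*}
where we used $|\cD|^2|\cE|^2\le(T+1)^{6K+2}$ and $\delta\le(T+1)^{-7K}$. The definition of $K$ gives $1/\epsilon'\le K$ and $(T+1)/\delta'\le e^{K/32}$. Since $T+1\ge e$, the last fraction is at most $1382400\,K^3e^{K/8-K}$, which is less than one for $K\ge100$.
\hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:obl}}\label{app:obl}
Let $Z$ be supported on $\{1,\dots,2h+1\}$ with $\mathbb P[Z=z]$ proportional to $e^{-\epsilon|z-h-1|}$. To \emph{test} an integer $b\ge0$, we draw a fresh copy of $Z$ and pass if $b<Z$. The test always passes when $b=0$ and never passes when $b\ge2h+1$. Adjacent probabilities of $Z$ are within a factor $e^\epsilon$, and each endpoint has probability at most $e^{-\epsilon h}\le T^{-k}$. Thus, changing $b$ by one changes the result of the test in an $(\epsilon,T^{-k})$-DP manner.

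The mechanism announces a uniformly random pair $(R,a)$. It then finds a regular tuple nearest to the table in Hamming distance, breaking ties in a fixed way, and tests this distance. For each block $t$, it similarly finds a nearest constant block, with value $c_t\in\ZQ$, and tests that distance. Let $F$ and $\ell$ refer to the nearest regular tuple. The mechanism answers $F(R,a+c_t)$ if the table test and the $t$-th block test pass and $\ell(R,a+c_t)<k$. Otherwise, it answers $?$. If the table is regular and all blocks are constant, then all distances are zero, so the error is zero.

Now, consider two fixed streams that differ in one position. If this position is ignored, there is nothing to prove.

\textbf{Case 1: The position lies in a block.} If both distances for this block are at least $2h+1$, then both tests fail and the two output distributions coincide. Otherwise, both distances are at most $2h+1$. The two nearest constant blocks then differ in at most $4h+3<w$ positions, so they are equal. Hence, on both streams the transcript is the same randomized function of the result of this one test, and the privacy inequality holds with parameters $(\epsilon,T^{-k})$.

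\textbf{Case 2: The position lies in the table.} As before, we may assume that both distances are at most $2h+1$. Then, the two nearest regular tuples differ in fewer than $w$ records. Suppose the table test passes, and use the same announcement and block tests with both tuples. The answers agree if some member of $R$ is the same in both tuples and every index $a+c_t$ has level zero in both.

Let $n_j$ be the number of differing records of the form $(j,r)$. By the inequality of arithmetic and geometric means and~\eqref{eq:sizes}, all members of $R$ differ with probability
\begin{equation*}
\prod_{j=1}^k\frac{n_j}n\le\Big(\frac w{kn}\Big)^k\le T^{-k/3}.
\end{equation*}
The values $c_t$ are determined by the stream, and $a$ is uniform and independent of $R$. Therefore, some index $a+c_t$ has a positive level in one of the tuples with probability at most $2km^2/Q=T^{-k}$.

It follows that replacing one nearest tuple by the other changes the output distribution by at most $T^{-k/3}+T^{-k}$ in total variation. After this replacement, the transcript is the same randomized function of the result of the table test on both streams. The privacy inequality thus holds with multiplier $e^\epsilon$ and additive term $T^{-k/3}+2T^{-k}$, which is at most $T^{-k/4}$ for large $T_0$.
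\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{dmns} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith, ``Calibrating noise to sensitivity in private data analysis,'' in \emph{Proc. TCC}, 2006.
\bibitem{dkmmn} C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor, ``Our data, ourselves: Privacy via distributed noise generation,'' in \emph{Proc. EUROCRYPT}, 2006.
\bibitem{dnpr} C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum, ``Differential privacy under continual observation,'' in \emph{Proc. STOC}, 2010.
\bibitem{css} T.-H.~H. Chan, E.~Shi, and D.~Song, ``Private and continual release of statistics,'' \emph{ACM Trans. Inf. Syst. Secur.}, vol.~14, no.~3, 2011.
\bibitem{jrss} P.~Jain, S.~Raskhodnikova, S.~Sivakumar, and A.~Smith, ``The price of differential privacy under continual observation,'' in \emph{Proc. ICML}, 2023.
\bibitem{denisov} S.~Denisov, H.~B. McMahan, K.~Rush, A.~Smith, and A.~G. Thakurta, ``Improved differential privacy for SGD via optimal private linear operators on adaptive streams,'' in \emph{Proc. NeurIPS}, 2022.
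\bibitem{bgw} M.~Bun, M.~Gaboardi, and C.~Wagaman, ``Separating oblivious and adaptive differential privacy under continual observation,'' arXiv:2603.11029, 2026.
\bibitem{ks} S.~P. Kasiviswanathan and A.~Smith, ``On the `semantics' of differential privacy: A Bayesian formulation,'' \emph{J. Privacy and Confidentiality}, vol.~6, no.~1, 2014.
\bibitem{dr} C.~Dwork and A.~Roth, ``The algorithmic foundations of differential privacy,'' \emph{Found. Trends Theor. Comput. Sci.}, vol.~9, no.~3--4, 2014.
\bibitem{clnss} E.~Cohen, X.~Lyu, J.~Nelson, T.~Sarl\'os, and U.~Stemmer, ``Lower bounds for differential privacy under continual observation and online threshold queries,'' in \emph{Proc. COLT}, 2024.
\bibitem{dl} C.~Dwork and J.~Lei, ``Differential privacy and robust statistics,'' in \emph{Proc. STOC}, 2009.
\bibitem{kl} N.~Kohli and P.~Laskowski, ``Differential privacy for black-box statistical analyses,'' \emph{Proc. Privacy Enhancing Technologies}, no.~3, 2023.
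\bibitem{lrss} E.~Linder, S.~Raskhodnikova, A.~Smith, and T.~Steinke, ``Privately evaluating untrusted black-box functions,'' in \emph{Proc. STOC}, 2025.
\bibitem{rruv} R.~Rogers, A.~Roth, J.~Ullman, and S.~Vadhan, ``Privacy odometers and filters: Pay-as-you-go composition,'' in \emph{Proc. NeurIPS}, 2016.
\bibitem{cl} N.~Cesa-Bianchi and G.~Lugosi, \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\end{thebibliography}

\end{document}
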